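\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wb}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
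\newcommand{\mult}{\operatorname{mult}}

\title{The Bernstein--Sato polynomials of leap Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $m,r\geq1$, let
\[
f_{m,r}=\det(x_{ri+j})_{0\leq i,j\leq m-1}.
\]
We compute the Bernstein--Sato polynomial of $f_{m,r}$, with multiplicities,
for all $m$ and $r$. The extreme cases are Lin's formula for the Hankel
determinant ($r=1$) and the classical formula for the generic determinant
($r\geq m$). In between, multiple roots occur. We also find the largest
multiplicity of every root for theta divisors of vector bundles of any given
rank on $\P^1$, and the exact size from which a block Hankel determinant
attains it. The proof realizes the singularities of $f_{m,r}$ in a space of
matrix pencils, where a Gaussian zeta integral is a product of Gamma functions.
Its poles give the roots greater than $-r-1$. The remaining roots are obtained
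from the simplicity of affine vacuum modules and the self-duality of nearby
cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Bernstein--Sato polynomial} $b_f(s)$ of a nonconstant complex
polynomial $f$ is the monic polynomial of least degree such that
\[
P(s)f^{s+1}=b_f(s)f^s
\]
for some differential operator $P(s)$ whose coefficients are polynomial in the
coordinates and in $s$. It exists by \cite{Bernstein}, and it splits over $\Q$
by \cite{Kashiwara}. The monodromy of $f$ determines the roots modulo $\Z$.
Finding the roots themselves is harder, and so is finding their
multiplicities; see \cite{LY} for recent general results on the latter.

For the generic $m\times m$ determinant, Cayley's identity leads to
$(s+1)\cdots(s+m)$. For the generic $m\times m$ Hankel determinant, Lin
\cite{Lin} recently obtained
\begin{equation}\label{eq:lin}
(s+1)\prod_{q=2}^{m}\Bigl[\Bigl(s+2-\frac1q\Bigr)
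\prod_{\substack{1\leq k\leq q-2\\(k,q)=1}}\Bigl(s+2+\frac kq\Bigr)\Bigr].
\end{equation}
Related topological zeta functions are studied in \cite{Doan}. The two
determinants are the ends of one family. For $m,r\geq1$, put
\[
f_{m,r}=\det
\begin{pmatrix}
x_0&x_1&\cdots&x_{m-1}\\
x_r&x_{r+1}&\cdots&x_{r+m-1}\\
\vdots&\vdots&&\vdots\\
x_{(m-1)r}&x_{(m-1)r+1}&\cdots&x_{(m-1)(r+1)}
\end{pmatrix}.
\]
This matrix is called the $r$-leap catalecticant in \cite{MS}. Sorting its
columns by their index modulo $r$ turns it into a row of $r$ independent
Hankel matrices.

Throughout the paper $n=r+1$. Write $\bar p=\max(p,1)$ and $t_+=\max(t,0)$.
For integers $p$ and $q\geq1$, define
\begin{equation}\label{eq:N}
N_m(p,q)=\sum_{j\geq1}\min\bigl(n-j\bar p,\ m+r-jqr\bigr)_+ .
\end{equation}

\begin{theorem}\label{thm:main}
For all $m,r\geq1$,
\begin{equation}\label{eq:main}
b_{f_{m,r}}(s)=\prod_{q=1}^{\lceil m/r\rceil}\
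\prod_{\substack{2-q\leq p\leq r\\(p,q)=1}}
\Bigl(s+r+1-\frac pq\Bigr)^{N_m(p,q)-N_m(p+q,q)} .
\end{equation}
On the nearby cycles of $f_{m,r}$ for an eigenvalue of order $q$, the
logarithm of the unipotent part of the monodromy has nilpotency index exactly
$N_m(1,q)$.
\end{theorem}

For $r=1$ all exponents in \eqref{eq:main} equal one, and we recover
\eqref{eq:lin}. For $r\geq m$ we recover $(s+1)\cdots(s+m)$. A typical new
case is
\[
b_{f_{6,2}}(s)=(s+1)(s+2)^2(s+\tfrac52)^2(s+\tfrac73)(s+\tfrac83)^2
(s+\tfrac{10}3).
\]

These determinants are local equations of theta divisors. A vector bundle $E$
of rank $n$ and degree $-n$ on $\P^1$ has a \emph{type} $\nu$, defined by
\[
E\simeq\bigoplus_{i=1}^n\cO(\nu_i-1),\qquad \nu_1\geq\cdots\geq\nu_n,
\qquad \sum_i\nu_i=0.
\]
Put $\sigma_i(\nu)=\nu_1+\cdots+\nu_i$. Let $b_E(s)$ be the local
Bernstein--Sato polynomial of the theta divisor $\{h^0\neq0\}$ in a versal
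deformation of $E$. Set
\begin{equation}\label{eq:mu}
\mu(p,q)=\sum_{j\geq1}\bigl[(n-j\bar p)_+-(n-j\,\wb{p+q})_+\bigr].
\end{equation}
This number is positive exactly when $2-q\leq p\leq n-1$.

\begin{theorem}\label{thm:bundles}
Let $E$ have rank $n\geq2$ and type $\nu\neq0$. Let $p$ and $q\geq1$ be
coprime, and put $\alpha=-n+p/q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $b_E$ divides $b_{f_{r\delta,r}}$, where $\delta=\min(\nu_1,-\nu_n)$.
In particular, $\mult_\alpha b_E\leq\mu(p,q)$.
\item If $\sigma_i(\nu)\geq q\lfloor i(n-i)/\bar p\rfloor$ for $1\leq i<n$,
then $\mult_\alpha b_E=\mu(p,q)$.
\item Let $F=\det(X_{i+j})_{0\leq i<\ell_1,\,0\leq j<\ell_2}$, where the $X_i$
are generic $n_1\times n_2$ matrices, $\ell_1n_1=\ell_2n_2$, and $n=n_1+n_2$.
Then $\mult_\alpha b_F\leq\mu(p,q)$. If $\mu(p,q)>0$, equality holds if and
only if $\min(\ell_1,\ell_2)\geq q\lfloor(n-1)/\bar p\rfloor$.
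\end{enumerate}
\end{theorem}

Our results determine $b_E$ for every bundle of rank at most three
(Section~\ref{sec:examples}). For an arbitrary bundle of higher rank, we do
not determine all multiplicities below the thresholds in (ii) and (iii).

Lin's proof uses the simplicity of each eigensummand of the nearby cycles,
which fails for $r,m\geq2$. We keep from \cite{Lin} the plan of combining
$\shD[s]$-lattices with an explicit zeta integral, but we change the ambient
space. We use a determinant $\theta$ on a vector space $Y$ of matrix pencils.
On the open set $Y^\circ$ of surjective pencils, $\theta$ has the same
singularities as $f_{m,r}$. A reductive group acts on $Y$, and all invariant
functions on $(\theta\neq0)$ are constant. As a result, $b_\theta$ can be read
off from the Gaussian integral of $|\theta|^{2s}$.

The polynomial $b_\theta$ is larger than $b_{f_{m,r}}$, because degenerate
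pencils contribute to it. A weight estimate shows that they do not affect the
roots greater than $-n$. To treat the other roots, we produce functional
equations for $f_{m,r}$ from the vacuum modules of
$\widehat{\mathfrak{sl}}_n$. They show that each nonzero eigensummand of the
nearby cycles has a unique simple quotient. Self-duality then converts the
multiplicities above $-n$ into the missing ones.

Several ingredients are adapted from earlier work. The integral is evaluated
by castling, which goes back to Sato and Kimura \cite{SK}. Its effect on
$b$-functions of multiplicity-free semi-invariants is
\cite[Theorem 2.1]{LorinczQuivers}. Lemma~\ref{lem:power} is known in that
setting \cite{Gyoja91,LorinczSlices}. We include short proofs of both. The
weight estimate is of the kind used for unstable strata in \cite{MN}. The link
between Verma modules and $b$-functions is due, in finite type, to Kashiwara
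\cite{KashiwaraVerma} and Gyoja \cite{Gyoja94}. The main results quoted
without proof are Kronecker's classification of pencils, the standard
properties of nearby cycles in Theorem~\ref{thm:nearby}, and the theorem of
Gorelik and Kac \cite{GK}. Formula \eqref{eq:lin} is not used.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pencils} introduces
the pencils, and Section~\ref{sec:zeta} evaluates the integral. The roots
greater than $-n$ are found in Section~\ref{sec:poles}. Both theorems are
proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains
examples.

\section{\texorpdfstring{$D$-module}{D-module} and vector-bundle
preliminaries}\label{sec:prelim}

\subsection{Lattices and nearby cycles}

Let $g$ be a nonconstant polynomial on a complex vector space $Y$, and let
$\alpha\in\Q$. Put $R=\C[\eps]_{(\eps)}$ and $\shD_R=\shD_Y\otimes R$, and
define
\[
\cM=(\cO_Y[g^{-1}]\otimes R)\,g^{\alpha+\eps},\qquad
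\cM_\alpha=\shD_R\,g^{\alpha+\eps},\qquad \wb\cM=\cM/\eps\cM .
\]
The modules $\cM$ and $\wb\cM$ depend only on $\alpha$ modulo $\Z$.
Submodules and quotients are taken over $\shD_R$. We write $e(\cQ)$ for the
least $e\geq0$ with $\eps^e\cQ=0$, and $[\cQ:L]$ for a composition
multiplicity. For $U\subset Y$ open, the definition of the Bernstein--Sato
polynomial gives
\begin{equation}\label{eq:mult}
\mult_\alpha b_{g|_U}=e\bigl((\cM_\alpha/\cM_{\alpha+1})|_U\bigr).
\end{equation}
The same holds for local polynomials and stalks. Since $b_g$ has finitely many
roots, $\cM_{\alpha-K}=\cM$ for $K\gg0$, and $\cM_!:=\cM_{\alpha+K}$ is
independent of $K\gg0$. Put $\Psi=\cM/\cM_!$.

The following facts are standard; see \cite{Beilinson,BB,Wu}, and \cite{HTT}
for the Riemann--Hilbert correspondence.

\begin{theorem}\label{thm:nearby}
Let $\lambda=\exp(-2\pi\mathrm i\alpha)$.
\begin{enumerate}[label=\textup{(\roman*)}]
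\item The modules $\wb\cM$ and $\Psi$ are regular holonomic. The first
corresponds to the derived direct image, from $(g\neq0)$, of the local system
spanned by $g^{-\alpha}$. The second corresponds to the perverse sheaf of
$\lambda$-nearby cycles, and $\eps$ corresponds to a nonzero multiple of the
logarithm of the unipotent monodromy.
\item Let $\cQ\mapsto\cQ^h$ be the exact contravariant functor corresponding
to Verdier duality followed by complex conjugation. There is an isomorphism
$\Psi^h\simeq\Psi$ that carries $\eps^h$ to a nonzero multiple of $\eps$.
\end{enumerate}
\end{theorem}

A field automorphism of $\C$, applied to coefficients, is an exact
autoequivalence of the category of perverse sheaves. It carries the two sheaves
in (i) for $\lambda$ to those for the conjugate of $\lambda$. In this way we
can pass between any two values of $\alpha$ with the same denominator. We call
this \emph{Galois conjugation}.

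\subsection{Weights along the support}

\begin{lemma}\label{lem:weights}
Let $L$ be a simple holonomic $\shD_Y$-module with support $S$, and let $u$ be
a nonzero global section. A general point $y\in S$ has the following property.
Suppose that $\C^\times$ acts linearly on $Y$, fixes $y$, preserves $S$, and
has weights $w_1,\ldots,w_c$ on $Y/T_yS$. If the generating vector field $\xi$
satisfies $\xi u=\eta u$ with $\eta\in\C$, then
\[
\eta=-\sum_i w_i(\beta_i+1)\qquad\text{for some }\beta_i\in\Z_{\geq0}.
\]
\end{lemma}

\begin{proof}
Near a general point $y$, the support is smooth and $L$ is the direct image of
a vector bundle with flat connection on $S$. By simplicity, $u$ is nonzero
there. We may also assume that its leading symbol in the normal directions does
not vanish at $y$. Choose analytic coordinates $(t,x)$ centered at $y$ that are
eigenfunctions of $\xi$, with $S=(x=0)$ and $\xi x_i=w_ix_i$. In a flat frame,
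$u=\sum_\beta\phi_\beta(t)\partial_x^\beta\delta$, where some
$\phi_\beta(0)\neq0$. We have
$x_i\partial_{x_i}\partial_x^\beta\delta=-(\beta_i+1)\partial_x^\beta\delta$.
Now set $t=0$ in $\xi u=\eta u$.
\end{proof}

\subsection{Theta divisors}\label{subsec:theta}

Consider a family of bundles of rank $n$ and degree $-n$ on $\P^1$ over a
smooth base. Locally its cohomology is computed by a square matrix, whose
determinant is an equation of the theta divisor. The family is \emph{complete}
at $E$ if its Kodaira--Spencer map to $\Ext^1(E,E)$ is surjective. It is then
locally pulled back from the semiuniversal deformation by a submersion. Local
Bernstein--Sato polynomials are unchanged by submersions and by units, so every
complete family computes $b_E$. Serre duality gives $b_E=b_{E^\vee(-2)}$.

Write $\nu'\preceq\nu$ if $\sigma_i(\nu')\leq\sigma_i(\nu)$ for all $i$. In a
complete family, a point of type $\nu$ lies in the closure of the locus of type
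$\nu'$ if and only if $\nu'\preceq\nu$; see \cite[Chapter 14]{EH}.

\section{A space of matrix pencils}\label{sec:pencils}

\subsection{The determinant and its symmetries}

For $d\geq1$ and $0\leq k\leq r$, put $a_1=nd$ and $a_0=n(d-1)+k$. On $\P^1$,
let
\[
\cA=\cO(-1)^{a_1}\oplus\cO^k,\qquad \cB=\cO^{a_0},\qquad
Y=Y_{d,k}=\Hom(\cA,\cB).
\]
We often use that $\Ext^1$ vanishes between any two direct sums of copies of
$\cO$ and $\cO(-1)$. In an affine coordinate $z$, an element of $Y$ is
$\Phi=(A+zB,\,C)$ with constant matrices $A,B,C$. Let
$\cP_j=H^0(\cO(j))$ be the space of polynomials of degree at most $j$. The map
\[
H^0(\Phi(d-1)):\ \C^{a_1}\otimes\cP_{d-2}\ \oplus\ \C^k\otimes\cP_{d-1}
\longrightarrow\C^{a_0}\otimes\cP_{d-1}
\]
is square. Let $\theta=\theta_{d,k}$ be its determinant. It is a semi-invariant
of the connected group $G=\Aut\cA\times\Aut\cB$, with a character $\chi$. The
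group $G$ contains the reductive group
$H=GL_{a_1}\times GL_k\times GL_{a_0}$.

Let $Y^\circ\subset Y$ be the open set of surjective maps. For
$\Phi\in Y^\circ$, the bundle $E_\Phi=(\ker\Phi)(d-1)$ has rank $n$ and degree
$-n$. Since $H^1(\cA(d-1))=0$, the function $\theta$ is an equation of the
theta divisor of this family.

Using $G$, we can split off the image and the kernel of $C$, leaving an
ordinary pencil. By Kronecker's theorem \cite[Chapter XII]{Gantmacher}, every
$\Phi$ is therefore $G$-equivalent to a direct sum of blocks
\begin{equation}\label{eq:blocks}
\cO\xrightarrow{\ 1\ }\cO,\qquad \cO\longrightarrow0,\qquad
\kappa_j:\cO(-1)^j\longrightarrow\cO^{j-1}\quad(j\geq1),
\end{equation}
and one injective map of sheaves
\begin{equation}\label{eq:injective}
\Phi'':\cO(-1)^t\longrightarrow\cO^{t+\rho},\qquad t,\rho\geq0.
\end{equation}
Here $\kappa_j$ is the unique surjective pencil of its size up to equivalence,
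and its kernel is $\cO(-j)$. We have $\Phi\in Y^\circ$ exactly when
$t=\rho=0$.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\theta\neq0$, and $\C[Y][\theta^{-1}]^H=\C$.
\item The $G$-orbit of $\Phi\in Y^\circ$ is determined by $E_\Phi$. There are
finitely many such orbits, and their stabilizers are connected. The normal
space to the orbit is $\Ext^1(E_\Phi,E_\Phi)$, and the family is complete.
\item If $k=r$, every type with $\nu_1\leq d$ occurs in $Y^\circ$.
\item Let $E_\Phi$ have type $\nu$, and let $1\leq i<n$. There is a
one-parameter subgroup of the stabilizer of $\Phi$ that scales the last $n-i$
summands of $E_\Phi$ and fixes the others. Under it, $\theta$ has weight
$\sigma_i(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Phi_0$ be the sum of $k$ identity blocks and $n$ copies of
$\kappa_d$. Then $E_{\Phi_0}=\cO(-1)^n$, so $\theta(\Phi_0)\neq0$. Suppose that
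$\theta(\Phi)\neq0$. Then $C$ is injective, and we may take it to be the
inclusion of the first $k$ coordinates. Scaling these coordinates together
with $\cO^k$ preserves $\theta$, and contracts the first $k$ rows of $A+zB$ to
zero. The limit is the sum of $k$ identity blocks and a pencil. Each Kronecker
block of this pencil must give a square matrix on sections after twisting by
$\cO(d-1)$, and only $\kappa_d$ does so. Hence $\Phi_0$ lies in the closure of
$H\Phi$, which proves (i).

(ii) The first two claims follow from \eqref{eq:blocks}. A stabilizer is the
unit group of the finite-dimensional algebra of endomorphisms of the complex
$\cA\to\cB$, so it is connected. The normal space is the space of homotopy
classes of maps from this complex to its shift by one. There is no $\Ext^1$
between the terms, so this space is $\Ext^1(\ker\Phi,\ker\Phi)$. The projection
of $Y$ onto it is the Kodaira--Spencer map, up to sign.

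(iii) Take a block $\kappa_{d-\nu_j}$ for each $\nu_j<d$ and a block $\cO\to0$
for each $\nu_j=d$. The latter occurs at most $r$ times. Complete the sum with
identity blocks.

(iv) Scale the source and target of the corresponding blocks. The block
$\kappa_l$ contributes $(l-1)d-l(d-1)=l-d$ to the weight, and $\cO\to0$
contributes $-d$. Thus the block belonging to $\nu_j$ contributes $-\nu_j$.
\end{proof}

\subsection{Comparison with the leap Hankel determinant}

From now on write
\[
m=r(d-1)+k,\qquad 1\leq k\leq r,
\]
so that $d=\lceil m/r\rceil$ and $a_0=m+d-1$. For $0\leq c<r$, let $m_c=d$ if
$c<k$ and $m_c=d-1$ otherwise. The numbers $rj+c$ with $0\leq j<m_c$ are
exactly $0,\ldots,m-1$.

\begin{prop}\label{prop:compare}
We have $b_{f_{m,r}}=b_{\theta|_{Y^\circ}}=b_{E_0}$, where $E_0$ has type
$(m_0,\ldots,m_{r-1},-m)$. For each eigenvalue, the nearby cycles of $f_{m,r}$
and of $\theta|_{Y^\circ}$ have the same nilpotency index.
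\end{prop}

\begin{proof}
Write $\cA=\cA_1\oplus\cA_2$, with $\cA_1=\cO^k\oplus\cO(-1)^{r-k}$ and
$\cA_2=\cO(-1)^{a_0+1}$. Put $W=\Hom(\cA_1,\cB)$, and consider
\[
G\times W\longrightarrow Y^\circ,\qquad
(\gamma,\Phi_1)\longmapsto\gamma\cdot(\Phi_1,\kappa_{a_0+1}).
\]
This map is smooth, because the orbit of $\kappa_{a_0+1}$ is open in
$\Hom(\cA_2,\cB)$. To see that it is surjective, let $\Phi\in Y^\circ$. The
images of the sections of $\cA(1)$ generate $\cB(1)$. Since $\cB$ has rank
$a_0$ and the base is a curve, $a_0+1$ general sections suffice. They define a
map $\cA_2\to\cA$ whose component in $\cO(-1)^{a_1}$ is injective. An
automorphism of $\cA$ turns it into the standard inclusion. Then
$\Phi|_{\cA_2}$ is surjective, hence equivalent to $\kappa_{a_0+1}$.

It remains to compute $\theta$ on $W$. The map $H^0(\kappa_{a_0+1}(d-1))$ is
injective with cokernel $H^1(\cO(-m-1))$. So $\theta|_W$ is a nonzero constant
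times the determinant of
\[
H^0(\cA_1(d-1))=\bigoplus_{c=0}^{r-1}\cP_{m_c-1}\longrightarrow
H^1(\cO(-m-1))=\cP_{m-1}^*.
\]
This map is the cup product with the image of $\Phi_1$ under the connecting map
\[
W\longrightarrow\Ext^1(\cA_1,\cO(-a_0-1))=\bigoplus_c\cP_{m+m_c-2}^*,
\]
which is surjective. Let $x_{rl+c}$ be the value of the $c$-th component on
$z^l$. In the monomial bases the cup product has entries $x_{r(i+j)+c}$, so its
determinant is $\pm f_{m,r}$.

Thus $\theta|_{Y^\circ}$ and $f_{m,r}$ have smooth surjective pullbacks that
agree up to a unit. The point $\Phi_1=0$ gives the bundle $E_0$. Since
$f_{m,r}$ is homogeneous, its global polynomial is its local polynomial at the
origin.
\end{proof}

\section{Evaluation of the Gaussian zeta integral}\label{sec:zeta}

Let $\mathrm d\gamma$ be the probability measure on $Y_{d,k}$ for which the
entries of $A,B,C$ are independent standard complex Gaussians. Define
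\[
\cZ_{d,k}(s)=\int_{Y_{d,k}}|\theta_{d,k}|^{2s}\,\mathrm d\gamma,
\qquad \operatorname{Re}s\geq0 .
\]

\begin{theorem}\label{thm:zeta}
Let $d\geq1$ and $0\leq k\leq r$. Put $k_j=2n$ for $j<d$, and $k_d=k$. For some
constant $c>0$,
\[
\cZ_{d,k}(s)=c^s\prod_{j=1}^d\prod_{i=1}^{k_j}
\frac{\Gamma(j(s+n)-n+i)}{\Gamma(jn-n+i)} .
\]
\end{theorem}

\begin{proof}
Put $D=2a_1+k=a_0+n(d+1)$, and regard $\theta$ as a function of the
$a_0\times D$ matrix $M=(A\ B\ C)$. Let $M'$ be a $D\times n(d+1)$ matrix with
row blocks $M_1',M_2',M_3'$ of heights $a_1,a_1,k$. Put
$\theta'(M')=\theta_{d+1,0}(M_2'-zM_1')$. The Gaussian integral of
$|\theta'|^{2s}$ is $\cZ_{d+1,0}(s)$. The sequence
\[
0\to\C^{a_1}\otimes\cP_{d-2}\oplus\C^k\otimes\cP_{d-1}
\xrightarrow{\ \iota\ }\C^D\otimes\cP_{d-1}
\xrightarrow{\ \pi\ }\C^{a_1}\otimes\cP_d\to0,
\]
with $\iota(u,v)=(u,zu,v)$ and $\pi(y_1,y_2,y_3)=y_2-zy_1$, is exact. Moreover
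\[
\theta(M)=\det((M\otimes1)\iota),\qquad
\theta'(M')=\det(\pi(M'\otimes1)).
\]
For matrices of full rank, it follows that $|\theta(M)|^2/\det(MM^*)^d$ depends
only on $\ker M$, and $|\theta'(M')|^2/\det(M'^*M')^d$ depends only on
$\operatorname{im}M'$.

These two functions on the Grassmannian are proportional. Indeed, let $M$ have
orthonormal rows, and let the columns of $M'$ be an orthonormal basis of
$\ker M$. The subspaces $\operatorname{im}\iota$ and $\ker(M\otimes1)$ give two
orthogonal decompositions of $\C^D\otimes\cP_{d-1}$. Up to fixed constants,
$|\theta(M)|$ and $|\theta'(M')|$ are the absolute values of complementary
minors of the unitary matrix comparing them. These are equal by Jacobi's
identity.

For a Gaussian $w\times D$ matrix $M$, the row space is uniformly distributed
and independent of $\det(MM^*)$. Gram--Schmidt orthogonalization shows that the
mean of $\det(MM^*)^\tau$ is $\prod_{i=D-w+1}^D\Gamma(\tau+i)/\Gamma(i)$.
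Apply this with $\tau=ds$, first for $w=a_0$ and then for $w=n(d+1)$. We get
\[
\cZ_{d+1,0}(s)=c_1^s\,\cZ_{d,k}(s)
\prod_{i=n(d-1)+k+1}^{n(d+1)}\frac{\Gamma(ds+i)}{\Gamma(i)}
\]
with $c_1>0$. Starting from $\cZ_{1,0}=1$, the case $k=0$ determines every
$\cZ_{d,0}$. The same identity then determines $\cZ_{d,k}$.
\end{proof}

\begin{coro}\label{cor:poles}
For coprime $p,q\geq1$, the pole order of $\cZ_{d,k}$ at $-n+p/q$ is
$N_m(p,q)$.
\end{coro}

\begin{proof}
A Gamma factor has a pole only if its outer index is a multiple $jq$ of $q$,
and then exactly when $i\leq n-jp$. This gives $(n-jp)_+$ poles if $jq<d$, and
$\min(n-jp,k)_+$ poles if $jq=d$. Since $m+r-jqr=r(d-jq)+k$, these numbers are
the terms of \eqref{eq:N}. The terms with $jq>d$ vanish.
\end{proof}

\section{From zeta poles to the roots greater than
\texorpdfstring{$-n$}{-n}}\label{sec:poles}

We now use the notation of Section~\ref{sec:prelim} with $g=\theta$, and we
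write $\cZ=\cZ_{d,k}$. We identify $\xi\in\operatorname{Lie}G$ with its vector
field on $Y$, so that $\xi\theta=\chi(\xi)\theta$.

\subsection{Functional equations on the whole space}

\begin{lemma}\label{lem:power}
For $K\geq1$, the ideal of polynomials $c(s)$ with
$c(s)\theta^s\in\shD_Y[s]\theta^{s+K}$ is generated by $\cZ(s+K)/\cZ(s)$.
\end{lemma}

\begin{proof}
The quotient is a polynomial by Theorem~\ref{thm:zeta}. Give $\C[Y]$ the inner
product of $L^2(\mathrm d\gamma)$. Each coordinate is adjoint to the
corresponding derivative, and $\|\theta^l\|^2=\cZ(l)$. Write $P^\dagger$ for
the adjoint of an operator, treating $s$ as real. The inner product is
invariant under a maximal compact subgroup of $H$, so taking adjoints inverts
the character of an $H$-semi-invariant operator.

By Lemma~\ref{lem:orbits}(i), we have
$(\theta^K)^\dagger\theta^{s+K}=c_0(s)\theta^s$ for a polynomial $c_0$. Pairing
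with $\theta^l$ gives $c_0(l)=\cZ(l+K)/\cZ(l)$ for all integers $l\geq0$.

Conversely, suppose that $P\theta^{s+K}=c(s)\theta^s$. As $H$ is reductive, we
may assume that $P$ is semi-invariant with the character of $\theta^{-K}$. Then
$P^\dagger\theta^s=c'(s)\theta^{s+K}$ for a polynomial $c'$, and
\[
c(l)\cZ(l)=\langle P(l)\theta^{l+K},\theta^l\rangle=\wb{c'(l)}\,\cZ(l+K).
\]
Hence $c_0$ divides $c$.
\end{proof}

\begin{lemma}\label{lem:simple}
For each $\alpha\in\Q$ there is a simple module $L_\alpha$ with
$[\wb\cM:L_\alpha]=1$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its support is $G$-stable, and it has a nonzero section $u$ with
$\xi u=\alpha\chi(\xi)u$ for all $\xi\in\operatorname{Lie}G$.
\item Let $\cQ$ be a quotient of $\cM$ killed by a power of $\eps$. Then
$[\cQ:L_\alpha]$ is the least $e$ with $\eps^e\theta^{\alpha+\eps}=0$ in $\cQ$.
For smaller $e$, the submodule generated by $\eps^e\theta^{\alpha+\eps}$ has
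$L_\alpha$ as a composition factor.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with global sections. Let $G$ act on $\cM$ through the coefficient of
$\theta^{\alpha+\eps}$. This action is rational. Up to sign, its derivative is
$\xi-(\alpha+\eps)\chi(\xi)$, which lies in $\shD_R$. So every submodule is
$G$-stable, and taking $H$-invariants is exact on subquotients of $\cM$. On a
simple subquotient $\eps$ acts as zero, so the invariants depend only on its
isomorphism class.

By Lemma~\ref{lem:orbits}(i), we have $\cM^H=R\theta^{\alpha+\eps}$ and
$\wb\cM{}^H=\C\theta^\alpha$. Hence exactly one factor $L_\alpha$ in a
composition series of $\wb\cM$ has nonzero invariants. They are spanned by the
class $u$ of $\theta^\alpha$, which proves (i). Every composition factor of
$\cQ$ occurs in $\wb\cM$. Thus $[\cQ':L_\alpha]=\dim\cQ'^H$ for every submodule
$\cQ'\subset\cQ$. Since $\cQ^H$ is the image of $R\theta^{\alpha+\eps}$, this
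proves (ii).
\end{proof}

\subsection{Removing the degenerate pencils}

\begin{prop}\label{prop:boundary}
If $\alpha>-n$, then $L_\alpha|_{Y^\circ}\neq0$.
\end{prop}

\begin{proof}
Suppose that the support $S$ of $L_\alpha$ misses $Y^\circ$, and let $\Phi$ be
a general point of $S$. By \eqref{eq:blocks} and \eqref{eq:injective},
$\Phi=\Phi'\oplus\Phi''$, where $\Phi':\cA'\to\cB'$ is surjective with kernel
$F$, and $\Phi'':\cA''\to\cB''$ is injective with cokernel $J\neq0$. The sheaf
$J$ has rank $\rho$ and degree $t$. The bundle $F$ has rank $n+\rho$ and degree
$t-nd$.

Scaling $\cA''$ and $\cB''$ defines a one-parameter subgroup of $G$ that fixes
$\Phi$. The weight of $\theta$ is
\[
w=(t+\rho)d-t(d-1)=t+\rho d>0 .
\]
The nonzero weight spaces of $Y$ are $Y_{-1}=\Hom(\cA'',\cB')$ and
$Y_1=\Hom(\cA',\cB'')$.

We first show that $Y_{-1}\subset T_\Phi S$. The tangent space to the orbit
contains
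\[
\Phi'\circ\Hom(\cA'',\cA')+\Hom(\cB'',\cB')\circ\Phi''.
\]
The quotient of $Y_{-1}$ by the first summand is $\Ext^1(\cA'',F)$. The second
summand covers this quotient, because both maps in
\[
\Hom(\cB'',\cB')\longrightarrow\Ext^1(\cB'',F)\longrightarrow\Ext^1(\cA'',F)
\]
are surjective. For the first map we use $\Ext^1(\cB'',\cA')=0$, and for the
second $\Ext^2(J,F)=0$.

Next consider the natural map $Y_1\to\Hom(\cA',J)\to\Hom(F,J)$. It is
surjective, since $\Ext^1(\cA',\cA'')=0$ and $H^1(J)=0$. We claim that it kills
$Y_1\cap T_\Phi S$. The rank of $H^0(\Phi(nd))$ is constant on $S$ near the
general point $\Phi$. So a tangent vector to $S$ maps the kernel of this matrix
into its image. Since $F(nd)$ is globally generated, it induces the zero map
$F\to J$, as claimed.

Thus the weights on $Y/T_\Phi S$ are $0$ and $1$. By Riemann--Roch, the weight
$1$ occurs at least
\[
\dim\Hom(F,J)\geq(n+\rho)(t+\rho)+\rho(nd-t)=nw+\rho(n+\rho)
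\]
times. Lemmas~\ref{lem:weights} and~\ref{lem:simple}(i) now give
$\alpha w\leq-nw$, a contradiction.
\end{proof}

\begin{coro}\label{cor:positive}
Let $\alpha=-n+p/q$ with coprime $p,q\geq1$. For every $K\geq1$,
\[
e\bigl((\cM_\alpha/\cM_{\alpha+K})|_{Y^\circ}\bigr)=N_m(p,q)-N_m(p+Kq,q).
\]
Moreover, $[\Psi:L_\alpha]=N_m(p,q)$.
\end{coro}

\begin{proof}
On all of $Y$, the first formula follows from Lemma~\ref{lem:power} and
Corollary~\ref{cor:poles}. If $\eps^e\theta^{\alpha+\eps}$ is nonzero in
$\cM/\cM_{\alpha+K}$, it stays nonzero on $Y^\circ$, by
Lemma~\ref{lem:simple}(ii) and Proposition~\ref{prop:boundary}. For the last
assertion, take $K\gg0$ and use Lemma~\ref{lem:simple}(ii) again.
\end{proof}

\section{Vacuum modules and proof of the main theorems}\label{sec:proof}

\subsection{Functional equations from vacuum modules}

The \emph{vacuum module} $V^\alpha$ of $\widehat{\mathfrak{sl}}_n$ is the
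module of level $\alpha$ induced from the trivial representation of
$\mathfrak{sl}_n[z]$. The following is the type $A$ case of the simplicity
criterion in \cite{GK}.

\begin{theorem}[Gorelik--Kac]\label{thm:GK}
The module $V^\alpha$ is reducible if and only if $\alpha+n$ is a nonnegative
rational number that is not the reciprocal of a positive integer.
\end{theorem}

\begin{prop}\label{prop:vacuum}
If $V^\alpha$ is simple, then $b_{f_{m,r}}(\alpha-K)\neq0$ for all integers
$K\geq1$.
\end{prop}

\begin{proof}
Write $f=f_{m,r}$. It suffices to find, for each $K$, an operator $P(s)$ that
is rational in $s$, regular at $\alpha$, and satisfies $P(s)f^s=f^{s-K}$.

\emph{Step 1: $f$ as a matrix coefficient.}
Let $\mathbf e_0,\ldots,\mathbf e_r$ be the standard basis of $\C^n$, with
matrix units $E_{cc'}$. Let $\mathbb F$ be the charge-zero semi-infinite wedge
space of $\C^n[z,z^{-1}]$. It is an integrable
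$\widehat{\mathfrak{sl}}_n$-module of level one \cite[Lecture 9]{KR}. Its
vacuum $v_0$ is the wedge of all $z^i\mathbf e_c$ with $i\geq0$, and is killed
by $\mathfrak{sl}_n[z]$. The space $\mathbb F$ has a nonnegative energy
grading, in which $v_0$ has energy zero and $z^i\mathfrak{sl}_n$ lowers the
energy by $i$.

Let $v_1$ be the wedge of the vectors $z^i\mathbf e_c$ with $c<r$, $i\geq-m_c$,
and the vectors $z^i\mathbf e_r$ with $i\geq m$. Write $v_0^*$ and $v_1^*$ for
the corresponding coefficient functionals. Put
\[
X=\sum_{c=0}^{r-1}\sum_{i=0}^{m+m_c-2}x_{ri+c}\,z^{i+1}E_{rc},
\qquad v(x)=\exp(X)v_1\in\mathbb F[x].
\]
Since $X$ lowers the energy, $v_1^*(v(x))=1$. To get from $v_1$ to $v_0$, the
$m$ vectors $z^{-1-j}\mathbf e_c$ with $0\leq j<m_c$ must be replaced by the
vectors $z^i\mathbf e_r$ with $0\leq i<m$. The corresponding entries of $X$ are
$x_{r(i+j)+c}$. So $v_0^*(v(x))=f$, for a suitable choice of the sign of $v_1$.

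\emph{Step 2: positive loops act by differential operators.}
Put $\fn^\pm=z^{\pm1}\mathfrak{sl}_n[z^{\pm1}]$. Let $\mathfrak a$ be the
abelian subalgebra spanned by the elements $z^{i+1}E_{rc}$ occurring in $X$.
Because $|m_c-m_{c'}|\leq1$, we have $\fn^+=\mathfrak a\oplus\fn_1$, where
$\fn_1$ consists of the elements preserving the span of the factors of $v_1$.
These elements kill $v_1$.

Let $u\in U(\fn^+)$. As $\operatorname{ad}X$ is locally nilpotent,
$u\exp(X)=\exp(X)u'$ with $u'\in U(\fn^+)[x]$. By the
Poincar\'e--Birkhoff--Witt theorem, $u'$ is congruent to an element of
$U(\mathfrak a)[x]$ modulo $U(\fn^+)[x]\,\fn_1$. Multiplying $\exp(X)$ by
$z^{i+1}E_{rc}$ amounts to differentiating it with respect to $x_{ri+c}$.
Hence there is a polynomial differential operator $P_u$, independent of $l$,
with $u\,v(x)^{\otimes l}=P_u\,v(x)^{\otimes l}$ in $\mathbb F^{\otimes l}[x]$.
Therefore
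\begin{equation}\label{eq:Pu}
(v_0^*)^{\otimes l}\bigl(u\,v(x)^{\otimes l}\bigr)=P_uf^l\qquad(l\geq1).
\end{equation}

\emph{Step 3: the choice of $u$.}
Let $h$ be the energy of $v_1^{\otimes K}$. Let $U^\pm$ be the part of
$U(\fn^\pm)$ of degree $\pm h$ in $z$. These spaces have the same finite
dimension. For $u^\pm\in U^\pm$, the product $u^+u^-$ multiplies the vacuum
vector of $V^s$ by a polynomial $\langle u^+,u^-\rangle_s$. This pairing is
nondegenerate at $s=\alpha$, because $V^\alpha$ is simple. So there is
$u(s)\in U^+\otimes\C(s)$, regular at $\alpha$, such that
\[
\langle u(s),u^-\rangle_s=(v_1^*)^{\otimes K}(u^-v_0^{\otimes K})
\qquad(u^-\in U^-).
\]
Let $l\geq K$ be an integer that is not a pole of $u(s)$. The submodule
$W_l=U(\fn^-)v_0^{\otimes l}$ of $\mathbb F^{\otimes l}$ is a quotient of
$V^l$. On $W_l$ we have
\begin{equation}\label{eq:functionals}
(v_0^*)^{\otimes l}\circ u(l)=(v_1^*)^{\otimes K}\otimes(v_0^*)^{\otimes(l-K)}.
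\end{equation}
Indeed, both sides vanish outside energy $h$. They agree on
$U^-v_0^{\otimes l}$ by the choice of $u(s)$, since $v_0^*$ kills
$\fn^-\mathbb F$.

Because $\sum_c m_c=m$, a lift of a translation in the affine Weyl group
carries $v_0$ to a nonzero multiple of $v_1$. This lift is a product of
exponentials of real root vectors, so it preserves $W_l$. Thus
$v_1^{\otimes l}\in W_l$, and $v(x)^{\otimes l}\in W_l[x]$. Evaluating
\eqref{eq:functionals} on this vector and using \eqref{eq:Pu} gives
$P_{u(l)}f^l=f^{l-K}$. This holds for infinitely many $l$, and hence for the
indeterminate $s$.
\end{proof}

Combine this with Theorem~\ref{thm:GK}, Proposition~\ref{prop:compare}, and
\eqref{eq:mult}. We obtain
\begin{equation}\label{eq:generation}
\cM_\alpha|_{Y^\circ}=\cM|_{Y^\circ}\qquad
\text{if }\alpha+n\leq0\text{ or }\alpha+n=\frac1q\quad(q\in\Z_{\geq1}).
\end{equation}
The case $\alpha+n=0$ follows from the case $\alpha+n=1$, since
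$\cM_{\alpha+1}\subset\cM_\alpha$.

\subsection{Duality}

For the rest of the paper, all modules are restricted to $Y^\circ$. Let $q$ be
the denominator of $\alpha$.

\begin{lemma}\label{lem:factors}
Every composition factor $L$ of $\wb\cM$ satisfies $L^h\simeq L$. Its support
is the closure of an orbit whose type is divisible by $q$.
\end{lemma}

\begin{proof}
The pullback of $\wb\cM$ under the action map $G\times Y^\circ\to Y^\circ$ is
$\cO_G\chi^\alpha\boxtimes\wb\cM$. The same then holds for $L$. By
Lemma~\ref{lem:orbits}(ii), $L$ is the intermediate extension of an irreducible
local system on an orbit $O$. The pullback of this local system to $G$ is a sum
of copies of the rank-one local system of $\chi^\alpha$, which has finite
monodromy. The stabilizer is connected, so $\pi_1(G)\to\pi_1(O)$ is surjective.
Hence the local system on $O$ has rank one and finite monodromy, which gives
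$L^h\simeq L$. Also $\chi^\alpha$ has trivial monodromy on the stabilizer. By
Lemma~\ref{lem:orbits}(iv), $\alpha\sigma_i(\nu)\in\Z$ for all $i$, where $\nu$
is the type of $O$.
\end{proof}

\begin{lemma}\label{lem:head}
There is a simple module $L$, with the same support as $L_{-n+1/q}$, that
occurs exactly once in every nonzero quotient of $\wb\cM$. Moreover
$e(\Psi)=N_m(1,q)$, and every submodule $\cS\subset\Psi$ satisfies
\begin{equation}\label{eq:additive}
e(\cS)+e(\Psi/\cS)=e(\Psi).
\end{equation}
\end{lemma}

\begin{proof}
First let $\alpha=-n+1/q$, and take $L=L_\alpha$. It is nonzero by
Proposition~\ref{prop:boundary}. By \eqref{eq:generation}, $\theta^\alpha$ has
nonzero image in every nonzero quotient of $\wb\cM$. Such a quotient is the
restriction of a quotient on $Y$, so it contains $L$ exactly once by
Lemma~\ref{lem:simple}. Also $[\Psi:L]=N_m(1,q)$ by
Corollary~\ref{cor:positive}. Galois conjugation preserves supports, and
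transfers both assertions to every $\alpha$ with denominator $q$.

Let $\cQ$ be a quotient of $\Psi$. Each layer $\eps^i\cQ/\eps^{i+1}\cQ$ is a
quotient of $\wb\cM$, and exactly $e(\cQ)$ layers are nonzero. Hence
$[\cQ:L]=e(\cQ)$. In particular, $e(\Psi)=N_m(1,q)$. By
Theorem~\ref{thm:nearby}(ii), $\cS^h$ is also a quotient of $\Psi$. With
Lemma~\ref{lem:factors}, this gives
\[
[\cS:L]=[\cS^h:L]=e(\cS^h)=e(\cS).
\]
Now \eqref{eq:additive} follows from the additivity of composition
multiplicities.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha=-n+p/q$ with $p/q$ in lowest terms. By
Proposition~\ref{prop:compare}, the multiplicity of $\alpha$ is
$e(\cM_\alpha/\cM_{\alpha+1})$. We show that it equals $N_m(p,q)-N_m(p+q,q)$.

For $p\geq1$, this is Corollary~\ref{cor:positive}. For $p+q\leq0$, both
numbers vanish, by \eqref{eq:generation} and \eqref{eq:N}. Suppose that
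$p\leq0<p+q$, and put $\cS=\cM_{\alpha+1}/\cM_!$. Then
$\cM_\alpha/\cM_{\alpha+1}=\Psi/\cS$ by \eqref{eq:generation}, and
$e(\cS)=N_m(p+q,q)$ by Corollary~\ref{cor:positive} with $K\gg0$.
Lemma~\ref{lem:head} gives
\[
e(\Psi/\cS)=N_m(1,q)-N_m(p+q,q)=N_m(p,q)-N_m(p+q,q).
\]
This exponent vanishes if $q>d$, if $p>r$, or if $p\leq1-q$. That proves
\eqref{eq:main}. The assertion about the monodromy follows from
Lemma~\ref{lem:head}, Theorem~\ref{thm:nearby}(i), and
Proposition~\ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
(i) Replacing $E$ by $E^\vee(-2)$ if necessary, assume that $\delta=\nu_1$. By
Lemma~\ref{lem:orbits}(iii), $E$ occurs in $Y^\circ_{\delta,r}$. So $b_E$
divides $b_{f_{r\delta,r}}$. The multiplicity of $\alpha$ in the latter is the
sum of the terms of \eqref{eq:mu} with $jq\leq\delta$, and all terms are
nonnegative. If $\mu(p,q)>0$, the $j$-th term is positive exactly when
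$j\bar p\leq n-1$. In that case,
\begin{equation}\label{eq:necessary}
\mult_\alpha b_E=\mu(p,q)\quad\Longrightarrow\quad
\delta\geq q\lfloor(n-1)/\bar p\rfloor .
\end{equation}

(ii) We may assume that $\mu=\mu(p,q)>0$. Work on $Y^\circ_{d,r}$ with $d$
large. Then $E$ occurs, and $\cQ=\cM_\alpha/\cM_{\alpha+1}$ has $e(\cQ)=\mu$.
Put $\alpha'=-n+\bar p/q$. The support of $\eps^{\mu-1}\cQ$ contains the
support of $L_{\alpha'}$. This follows from Lemma~\ref{lem:simple}(ii) if
$p\geq1$, and from \eqref{eq:generation} and Lemma~\ref{lem:head} if $p\leq0$.
The support of $L_{\alpha'}$ is the closure of the orbit of some bundle $E'$,
of type $\nu'$. By Section~\ref{subsec:theta}, it suffices to show that
$\nu'\preceq\nu$.

Write $E'=E_1\oplus E_2$, where $E_1$ is the sum of the first $i$ summands, and
use the subgroup from Lemma~\ref{lem:orbits}(iv). On the normal space
$\Ext^1(E',E')$, the weight $-1$ does not occur, since $\Ext^1(E_2,E_1)=0$. The
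weight $1$ occurs
\[
\dim\Ext^1(E_1,E_2)\geq n\sigma_i(\nu')-i(n-i)
\]
times. Lemma~\ref{lem:weights} gives $(\alpha'+n)\sigma_i(\nu')\leq i(n-i)$.
Since $q$ divides $\sigma_i(\nu')$ by Lemma~\ref{lem:factors}, we get
\begin{equation}\label{eq:support}
\sigma_i(\nu')\leq q\lfloor i(n-i)/\bar p\rfloor\qquad(1\leq i<n).
\end{equation}
This proves (ii).

(iii) The extensions of $\cO(\ell_2-1)^{n_2}$ by $\cO(-\ell_1-1)^{n_1}$ form a
family that is complete at the split extension $E$. Its connecting map in
cohomology is the block Hankel matrix. By homogeneity, $b_F=b_E$. The type of
$E$ satisfies
\[
\sigma_i(\nu)=\min\bigl(i\ell_2,(n-i)\ell_1\bigr),\qquad
\delta=\min(\ell_1,\ell_2).
\]
The bound and the necessity of the condition follow from (i) and
\eqref{eq:necessary}. If the condition holds, then \eqref{eq:support} for $i=1$
and $i=n-1$ gives $\nu_1'\leq\ell_2$ and $\nu_n'\geq-\ell_1$. Hence
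$\nu'\preceq\nu$, and we conclude as in (ii).
\end{proof}

\section{Examples and checks}\label{sec:examples}

\subsection{Leap two}

For $r=2$, formula \eqref{eq:main} reads
\begin{align*}
b_{f_{3,2}}(s)&=(s+1)(s+2)^2(s+\tfrac52),\\
b_{f_{4,2}}(s)&=(s+1)(s+2)^2(s+\tfrac52)^2,\\
b_{f_{5,2}}(s)&=(s+1)(s+2)^2(s+\tfrac52)^2(s+\tfrac73)(s+\tfrac83).
\end{align*}
The factors in the first line can be checked by hand. On the slice $x_1=1$,
\[
-f_{3,2}=(x_2-x_0x_3)(x_6-x_2x_5)-(x_4-x_2x_3)(x_4-x_0x_5).
\]
A polynomial change of coordinates turns this into $ac-b^2-bxy$, and then into
a sum of three squares and $x^2y^2$. The reduced Bernstein--Sato polynomial of
$x^2y^2$ is $(s+\frac12)^2(s+1)$. Adding three squares shifts its roots by
$-\frac32$ \cite{Saito}. So the local polynomial at the origin of the slice is
$(s+1)(s+2)^2(s+\frac52)$, in agreement with the theorem.

\subsection{Block Hankel determinants}

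Take $\ell\times\ell$ blocks, each of size $2\times2$, so that $n=4$. By
Theorem~\ref{thm:bundles}(iii), the integer roots of $b_F$ contribute exactly
$(s+1)(s+2)(s+3)^4$ when $\ell\geq3$. For $\ell\leq2$, the multiplicity of $-3$
is less than four.

\subsection{All bundles of rank three}

Let $n=3$, and let $\delta\leq\delta'$ be the numbers $\nu_1$ and $-\nu_3$ in
increasing order. If $q>\delta$, then $b_E$ has no root with denominator $q$,
by Theorem~\ref{thm:bundles}(i). If $q\leq\delta$, its factors with denominator
$q$ are those of $b_{f_{m,2}}$, where
\[
m=\begin{cases}
4q&\text{if }2q\leq\delta,\\
2q&\text{if }\delta<2q\leq\delta',\\
2q-1&\text{if }\delta'<2q.
\end{cases}
\]
The first case is Theorem~\ref{thm:bundles}(ii). In the second, $E$ or
$E^\vee(-2)$ is a specialization of the type $(q,q,-2q)$. Hence
$b_{f_{2q,2}}\mid b_E\mid b_{f_{2\delta,2}}$, and the outer polynomials have
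the same factors with denominator $q$. For the third case,
Lemma~\ref{lem:factors} shows that these factors depend only on the set of
types $\nu'\preceq\nu$ divisible by $q$. This set is $\{0,(q,0,-q)\}$, both for
$\nu$ and for the type $(q,q-1,1-2q)$ that belongs to $f_{2q-1,2}$.

\begin{thebibliography}{HTT08}

\bibitem[Bei87]{Beilinson}
A.~Beilinson, \emph{How to glue perverse sheaves}, in \emph{$K$-theory,
Arithmetic and Geometry}, Lecture Notes in Math., vol.~1289, Springer, 1987,
42--51.

\bibitem[BB93]{BB}
A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures},
Adv. Soviet Math. \textbf{16} (1993), Part 1, 1--50.

\bibitem[Ber72]{Bernstein}
I.~N. Bernstein, \emph{The analytic continuation of generalized functions with
respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[Doa26]{Doan}
A.~K. Doan, \emph{Local topological zeta functions of generic symmetric and
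catalecticant determinantal varieties}, arXiv:2610.23689.

\bibitem[EH16]{EH}
D.~Eisenbud and J.~Harris, \emph{3264 and All That}, Cambridge University
Press, 2016.

\bibitem[Gan59]{Gantmacher}
F.~R. Gantmacher, \emph{The Theory of Matrices}, vol.~2, Chelsea, 1959.

\bibitem[GK07]{GK}
M.~Gorelik and V.~Kac, \emph{On simplicity of vacuum modules}, Adv. Math.
\textbf{211} (2007), 621--677.

\bibitem[Gyo91]{Gyoja91}
A.~Gyoja, \emph{Theory of prehomogeneous vector spaces without regularity
condition}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 861--922.

\bibitem[Gyo94]{Gyoja94}
A.~Gyoja, \emph{Highest weight modules and $b$-functions of semi-invariants},
Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 353--400.

\bibitem[HTT08]{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, Perverse Sheaves,
and Representation Theory}, Birkh\"auser, 2008.

\bibitem[KR87]{KR}
V.~Kac and A.~Raina, \emph{Bombay Lectures on Highest Weight Representations of
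Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem[Kas76]{Kashiwara}
M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math.
\textbf{38} (1976), 33--53.

\bibitem[Kas85]{KashiwaraVerma}
M.~Kashiwara, \emph{The universal Verma module and the $b$-function},
Adv. Stud. Pure Math. \textbf{6} (1985), 67--81.

\bibitem[Lin26]{Lin}
X.~Lin, \emph{The Bernstein--Sato polynomial of the Hankel determinant},
arXiv:2609.19763.

\bibitem[L\H{o}r17]{LorinczQuivers}
A.~C. L\H{o}rincz, \emph{The $b$-functions of semi-invariants of quivers},
J. Algebra \textbf{482} (2017), 346--363.

\bibitem[L\H{o}r20]{LorinczSlices}
A.~C. L\H{o}rincz, \emph{Decompositions of Bernstein--Sato polynomials and
slices}, Transform. Groups \textbf{25} (2020), 577--607.

\bibitem[LY26]{LY}
A.~C. L\H{o}rincz and R.~Yang, \emph{Filtrations on $D$-modules and
multiplicities of roots of Bernstein--Sato polynomials}, arXiv:2609.05215.

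\bibitem[MN16]{MN}
K.~McGerty and T.~Nevins, \emph{Compatibility of $t$-structures for quantum
symplectic resolutions}, Duke Math. J. \textbf{165} (2016), 2529--2585.

\bibitem[MS16]{MS}
M.~Mostafazadehfard and A.~Simis, \emph{Homaloidal determinants}, J. Algebra
\textbf{450} (2016), 59--101.

\bibitem[Sai94]{Saito}
M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France
\textbf{122} (1994), 163--184.

\bibitem[SK77]{SK}
M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous
vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65}
(1977), 1--155.

\bibitem[Wu21]{Wu}
L.~Wu, \emph{On the comparison of nearby cycles via $b$-functions}, J. Singul.
\textbf{23} (2021), 92--106.

\end{thebibliography}

\end{document}
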